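\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\nablas}{\nabla_{\sigma}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{{\bf Rigidity of Landau solutions under small entrainment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v{S}ver\'ak conjectured that every stationary Navier--Stokes flow in $\Rr^3\setminus\{0\}$ with $|u|\le M/|x|$ is a Landau solution. We prove this for all $M$ when the volume of fluid crossing the sphere of radius $r$ per unit time is at most $\varepsilon r$, where $\varepsilon$ is an absolute constant. No symmetry or self-similarity is assumed, and the bound $M/|x|$ can be replaced by a much weaker growth condition. The same hypothesis gives Landau asymptotics at point singularities and for exterior flows with finite Dirichlet integral. The main step is a pointwise upper bound for the head pressure by the squared $H^1$ norm. It holds for volume flux of any size and is uniform over the whole Landau family. The conjecture remains open for large flux.
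\end{abstract}

\section{Introduction}

We study smooth solutions of the stationary Navier--Stokes equations
\begin{equation}\label{eq:sns}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0
\end{equation}
in $\Rr^3\setminus\{0\}$ and its subdomains. The equations are invariant under
\begin{equation}\label{eq:scaling}
u(x)\mapsto \lambda u(\lambda x),\qquad p(x)\mapsto\lambda^2p(\lambda x),
\end{equation}
and so is the bound
\begin{equation}\label{eq:critical}
|u(x)|\le \frac{M}{|x|}.
\end{equation}
Write $x=r\sigma$ with $\sigma\in\Sp$, and let $u_r=u\cdot\sigma$ be the radial velocity.

The Landau solution $U^b$ is the $(-1)$-homogeneous jet driven by the point force $b\delta_0$. If $\phi$ is the angle between $x$ and $b$, then
\begin{equation}\label{eq:landau}
U^b=\frac2r\left(\frac{a^2-1}{(a-\cos\phi)^2}-1\right)e_r-\frac{2\sin\phi}{r(a-\cos\phi)}\,e_\phi ,
\end{equation}
where $a$ decreases from $\infty$ to $1$ as $|b|$ increases from $0$ to $\infty$. We include $U^0=0$.

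A jet draws in the surrounding fluid and carries it outward. We measure this by the scale-invariant \emph{entrainment}
\begin{equation}\label{eq:K}
K(R)=\frac1{R^2}\int_{R<|x|<2R}|u_r|\,dx .
\end{equation}
By \eqref{eq:landau}, the outgoing volume flux of $U^b$ through $\{|x|=r\}$ is $8\pi(a-\sqrt{a^2-1})\,r$. Hence
\begin{equation}\label{eq:landauK}
K(R)=24\pi\big(a-\sqrt{a^2-1}\big)<24\pi,\qquad\text{and also}\qquad x\cdot U^b>-2 .
\end{equation}
On the other hand, every $L^s(\Sp)$ norm of $U^b_r$ with $s>1$ tends to infinity with $|b|$. Thus $L^1$ is the one Lebesgue space in which the radial velocities of all Landau solutions are bounded, and bounded entrainment allows arbitrarily thin and fast jets.

\subsection{The rigidity problem and main results}

Tian and Xin \cite{TX} showed that the axisymmetric self-similar solutions in $\Rr^3\setminus\{0\}$ are the Landau solutions. \v{S}ver\'ak \cite{S} proved the same without axisymmetry and proposed the following.

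\begin{conjecture}\label{conj}
A solution of \eqref{eq:sns} in $\Rr^3\setminus\{0\}$ which satisfies \eqref{eq:critical} for some $M$ is a Landau solution.
\end{conjecture}

The case of small $M$ is due to Miura and Tsai \cite{MT}, and also follows from Korolev and \v{S}ver\'ak \cite{KS}. In dimensions $n\ge4$, Bang, Gui, Liu, Wang and Xie \cite{BGLWX} proved that \eqref{eq:critical} forces $u=0$. For large $M$ in three dimensions, Kwon and Tsai \cite{KT} gave evidence against axisymmetric bifurcation from $U^b$. Shi and Zhang \cite{SZ}, whose paper is our starting point, proved the conjecture for rotated self-similar solutions with small or large rotation parameter, and for discretely self-similar solutions with factor close to $1$. Their thresholds depend on $M$.

Our first theorem needs no similarity, and its threshold does not depend on the size of the solution.

\begin{theorem}\label{thm:main}
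There is an absolute constant $\varepsilon_0>0$ with the following property. Let $0<\delta\le1$, and let $u$ solve \eqref{eq:sns} in $\Rr^3\setminus\{0\}$ with
\begin{equation}\label{eq:growth}
|u(x)|\le M\big(|x|^{-2+\delta}+|x|^{1-\delta}\big)
\end{equation}
for some $M<\infty$. If $K(R)\le\varepsilon_0\delta^4$ for all $R>0$, then $u$ is a Landau solution.
\end{theorem}

Under \eqref{eq:critical} the net flux through each sphere is zero, so the inflow equals the outflow. Taking $\delta=1$ therefore gives the following.

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds, for every $M$, for solutions such that
\[
\int_{|x|=r}(u_r)_-\,dS\le \frac{\varepsilon_0}{3}\,r\qquad\text{for all }r>0 .
\]
In particular it holds under the one-sided condition $x\cdot u\ge-\varepsilon_0/(12\pi)$.
\end{corollary}

The proof rests on a local estimate for the head pressure $\Phi=p+\frac12|u|^2$, in which nothing is assumed to be small. Put $A_s=\{e^{-s}<|x|<e^s\}$.

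\begin{theorem}\label{thm:head}
Let $(u,p)$ be a smooth solution of \eqref{eq:sns} on $\overline{A_4}$ with $\int_{A_4}p\,dx=0$. Then, with an absolute constant $C$,
\[
\sup_{A_1}\Phi\le C\Big(1+\int_{A_4}|u_r|\,dx\Big)^{16}\Big(1+\|u\|_{H^1(A_4)}^2\Big).
\]
\end{theorem}

For $U^b$, both sides have order $(a-1)^{-2}$ as $a\to1$. So the power of the $H^1$ norm is optimal.

\begin{remark}
We do not prove Conjecture \ref{conj} in full. The constant $\varepsilon_0$ is small and not explicit, and the solutions in Theorem \ref{thm:main} turn out to have small force. What we show is that small entrainment implies a universal small bound for $|x||u|$. By \eqref{eq:landauK}, no universal bound holds under the condition $K\le24\pi$. The growth allowed at infinity in \eqref{eq:growth} cannot be raised to $O(|x|)$, because rigid rotations have $K\equiv0$.
\end{remark}

\subsection{Consequences for asymptotic behavior and regularity}

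Conjecture \ref{conj} comes from two local questions. The first concerns an isolated singularity. It is removable if $u\in L^3$ \cite{KK}, and it has a Landau leading term if \eqref{eq:critical} holds with small $M$ \cite{MT}. The next theorem allows a singularity which is a priori almost as strong as $|x|^{-2}$.

\begin{theorem}\label{thm:sing}
For $0<\delta\le1$ and $0<\beta<1$ there is $\varepsilon>0$ such that the following holds. Let $u$ solve \eqref{eq:sns} in $B_1\setminus\{0\}$, with $u=O(|x|^{-2+\delta})$ as $x\to0$ and $\limsup_{R\to0}K(R)\le\varepsilon$. Then for some $b\in\Rr^3$,
\[
u=U^b+O(|x|^{-\beta})\qquad\text{as }x\to0 .
\]
If $b=0$, and in particular if $K(R)\to0$, the singularity is removable.
\end{theorem}

The second question is the decay of Leray's exterior solutions. For large data it is not known whether they satisfy \eqref{eq:critical}. Landau asymptotics were obtained in \cite{KS} when \eqref{eq:critical} holds with small $M$.

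\begin{theorem}\label{thm:ext}
For $1<\beta<2$ there is $\varepsilon>0$ such that the following holds. Let $u$ solve \eqref{eq:sns} outside a ball, with $\nabla u\in L^2$, $u\to0$ at infinity, and $\limsup_{R\to\infty}K(R)\le\varepsilon$. Then for some $b\in\Rr^3$,
\[
u=U^b+O(|x|^{-\beta})\qquad\text{as }|x|\to\infty .
\]
\end{theorem}

A hypothesis on $u_r$ alone was used by Vergara-Hermosilla \cite{V}. He proved that a solution in $\dot H^1(\Rr^3)$ vanishes if $u_r\in L^s(\Rr^3)$ for some $3/2<s\le3$. As in that paper, we begin from the fact that energy is convected across spheres only by $u_r$.

\subsection{Strategy of the proofs}

We must show that the energy flux $\int_{|x|=r}\Phi u_r\,dS$ is small compared with the energy. Since $u_r$ is controlled only in $L^1$, this calls for an $L^\infty$ bound for $\Phi$ on spheres. For the pressure, the Hardy space estimate of \cite{CLMS} provides one. For $|u|^2$ the corresponding embedding $H^1(\Sp)\subset L^\infty$ is false. The function $\Phi$ is a subsolution,
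\begin{equation}\label{eq:bernoulli}
\Delta\Phi-u\cdot\nabla\Phi=|\curl u|^2 ,
\end{equation}
but the scalar theory of local boundedness in three dimensions asks for a drift in $L^s$ with $s>1$; see \cite{AD}. We therefore use the relation between the subsolution and its drift. There are three steps.

(i) Suppose $S=\sup\Phi$ is much larger than the energy. On most spheres, the fluid with $\Phi\sim S$ then has speed $\sim S^{1/2}$. By a lemma of Bourgain and Brezis \cite{BB}, the tangential velocity equals a gradient $\nablas\xi$ up to a uniformly small relative error. So the fast fluid cannot circulate on the sphere and has to be supplied radially. Testing \eqref{eq:bernoulli} with a truncation of $\xi$ shows that $\{\Phi>S/2\}$ has thickness $O(S^{-1/4})$. This is the width of a Landau jet.

(ii) At this thickness, Nash's inequality makes the radial drift a perturbation. A Moser iteration then gives Theorem \ref{thm:head}. Running such an iteration on well-chosen spheres is a known device; see \cite{BS,AD}.

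(iii) When $K$ is small, Theorem \ref{thm:head} lets us absorb the energy flux in a weighted energy identity. This identity is coercive for rates strictly between $|x|^{-2}$ and $|x|$. We obtain \eqref{eq:critical} with a small constant, and the results of \cite{MT,KS} finish the proofs.

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line.

\section{Formulation on the cylinder $\Rr\times\Sp$}

Let $t=\log r$ and write
\[
u=\frac1r\,U(t,\sigma),\qquad U=V+f\sigma,\qquad \Phi=\frac1{r^2}H(t,\sigma),
\]
where $V$ is tangent to $\Sp$. We differentiate $U$ by Cartesian components. Define
\[
e(t)=\frac12\int_{\Sp}|U|^2,\qquad J(t)=\int_{\Sp}Hf,\qquad E(t)=\int_{\Sp}\big(|U|^2+|U_t|^2+|\nablas U|^2\big).
\]
We have $r^4|\nabla u|^2=|U_t-U|^2+|\nablas U|^2$. Integrating the local energy identity
\begin{equation}\label{eq:localenergy}
\tfrac12\Delta|u|^2-|\nabla u|^2=\dv(\Phi u)
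\end{equation}
over $\Sp$ gives $(\partial_t-2)(\partial_t-1)e-\int_{\Sp}(|U_t-U|^2+|\nablas U|^2)=J'-J$. Equivalently,
\[
\int_{\Sp}\big(|U_t|^2+|\nablas U|^2\big)=e''-e'+J-J' .
\]
Multiplying by $\vartheta^2$, where $\vartheta(t)$ is Lipschitz with compact support, we obtain
\begin{equation}\label{eq:weighted}
\iint\Big(|(\vartheta U)_t|^2+\vartheta^2|\nablas U|^2-(\vartheta'^2+\vartheta\vartheta')|U|^2\Big)d\sigma\,dt=\int(\vartheta^2+2\vartheta\vartheta')J\,dt .
\end{equation}

For a smooth solution on $\overline{A_4}$ with $\int_{A_4}p=0$ we write
\[
N=1+\|u\|^2_{H^1(A_4)},\qquad \kappa=\int_{A_4}|u_r|\,dx .
\]
The same quantities for the solution rescaled by \eqref{eq:scaling} with $\lambda=e^t$ are denoted by $N(t)$ and $\kappa(t)$. Then
\begin{equation}\label{eq:NE}
N(t)\le1+C\int_{t-4}^{t+4}E,\qquad \kappa(t)\le C\sup_{|\log R-t|\le4}K(R).
\end{equation}

\begin{lemma}\label{lem:pressure}
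We have $\displaystyle\|p\|_{L^2(A_4)}+\int_{e^{-3}}^{e^3}\sup_{\sigma\in\Sp}|p(r\sigma)|\,dr\le CN$.
\end{lemma}

\begin{proof}
Since $\nabla p=\dv(\nabla u-u\otimes u)$ and $p$ has mean zero, Ne\v{c}as' inequality gives
\[
\|p\|_{L^2(A_4)}\le C\big(\|\nabla u\|_{L^2(A_4)}+\|u\|_{L^4(A_4)}^2\big)\le CN .
\]
Extend $u$ to a compactly supported $\tilde u$ with $\|\tilde u\|_{H^1(\Rr^3)}^2\le CN$. The function
\[
G=\sum_{i,j}\big(\partial_i\tilde u_j\,\partial_j\tilde u_i-\partial_i\tilde u_i\,\partial_j\tilde u_j\big)
\]
is a sum of div-curl products. By \cite{CLMS}, its norm in the Hardy space $\mathcal H^1(\Rr^3)$ is at most $C\|\nabla\tilde u\|_{L^2}^2$. The Riesz transforms are bounded on $\mathcal H^1$, so the Newtonian potential $p_1$ of $G$ satisfies $\|p_1\|_{W^{2,1}(A_4)}\le CN$.

In $A_4$ we have $-\Delta p=G$, so $p-p_1$ is harmonic there, with $L^1$ norm at most $CN$. Hence $\|p\|_{W^{2,1}(A_3)}\le CN$. It remains to apply $W^{2,1}(\Sp)\subset L^\infty(\Sp)$ on each sphere.
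\end{proof}

We will also use two standard consequences of the interior Stokes estimate without pressure \cite[Theorem 2.2]{ST}. The first is
\begin{equation}\label{eq:stokes1}
\|\nabla u\|_{L^2(A_4)}\le C\big(1+\|u\|_{L^\infty(A_5)}\big)^2 .
\end{equation}
The second follows by applying that estimate with exponent $3$ and then with exponent $4$:
\begin{equation}\label{eq:stokes2}
\|u\|_{H^1(A_1)}\le1\quad\Longrightarrow\quad\sup_{|x|=1}|u|\le C\|u\|_{H^1(A_1)} .
\end{equation}

\section{Thinness lemma and the head pressure estimate}

In this section we prove Theorem \ref{thm:head}. Put $S(s)=\sup_{A_s}\Phi_+$. Fix $1\le s<s'\le2$ and let
\[
\tau=s'-s,\qquad S=S(s'),\qquad B=C_0(1+\kappa)\tau^{-3}.
\]
Three absolute constants $C_0,C_1,C_2\ge1$ will be chosen, in this order. Our aim is to show that
\begin{equation}\label{eq:large}
S\ge C_2B^{16}N
\end{equation}
implies $S(s)\le\frac34S$. We assume \eqref{eq:large} until the last step of the section.

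\subsection{Good radii}

Let $w=(\Phi/S-\frac14)_+$, so that $0\le w\le1$ in $A_{s'}$. The function $w^2$ has Lipschitz gradient, and \eqref{eq:bernoulli} gives
\begin{equation}\label{eq:mu}
\dv\big(\nabla w^2-w^2u\big)=\mu,\qquad \mu:=2|\nabla w|^2+\frac{2w}{S}|\curl u|^2\ge2|\nabla w|^2 .
\end{equation}
Test this with a radial cutoff supported in $A_{s'}$. Only the radial velocity enters, and we get
\begin{equation}\label{eq:mumass}
\int_{A_{s+2\tau/3}}\mu\,dx\le C(1+\kappa)\tau^{-2}.
\end{equation}

For $|\log r|<s+2\tau/3$ set
\[
m(r)=\frac1N\Big(\int_{\Sp}\big(|u|^2+|\nabla u|^2\big)(r\sigma)\,d\sigma+\sup_\sigma|p(r\sigma)|\Big)+\int_{\Sp}\big(|u_r|+\mu\big)(r\sigma)\,d\sigma ,
\]
and set $m=0$ elsewhere on $\Rr$. By Lemma \ref{lem:pressure} and \eqref{eq:mumass}, $\int m\le C(1+\kappa)\tau^{-2}$. Consider the intervals
\[
I_-=(e^{-s-\tau/3},e^{-s}),\qquad I_+=(e^s,e^{s+\tau/3}).
\]
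We call $r_0\in I_-\cup I_+$ \emph{good} if
\begin{equation}\label{eq:good}
m(r_0)\le B\qquad\text{and}\qquad\int_{r_0-h}^{r_0+h}m\,dr\le Bh\quad\text{for all }h>0 .
\end{equation}
By Chebyshev's inequality and the weak type estimate for the maximal function, the other radii have measure at most $C\tau/C_0$. We fix $C_0$ so that the good radii in each of $I_\pm$ have measure at least $c\tau$.

Given a good radius $r_0$, write $g^0(\sigma)=g(r_0\sigma)$ for any function $g$. Since $|p^0|\le BN$, condition \eqref{eq:large} with $C_2\ge12$ implies
\begin{equation}\label{eq:speed}
|u^0|^2\le3S\ \text{ on }\Sp,\qquad |u^0|^2\ge S/3\ \text{ on }\{w^0>0\}.
\end{equation}
Nash's inequality \eqref{eq:nash} gives
\begin{equation}\label{eq:ur}
\|u_r^0\|_{L^2(\Sp)}^2\le CB(BN)^{1/2}\le CB^2N^{1/2}.
\end{equation}

\subsection{Thinness of the set where the head pressure is large}

\begin{lemma}[Thinness]\label{lem:thin}
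Let $\rho=C_1BS^{-1/4}$. If $C_1$ and then $C_2$ are large enough, then for every good $r_0$ and every geodesic disc $D\subset\Sp$ of radius $\rho$,
\[
\big|D\cap\{\Phi^0>S/2\}\big|\le\tfrac12|D| .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:large}, $\rho\le C_1C_2^{-1/4}\tau$. Hence, for large $C_2$, we have $\rho\le1$, and the shell $\{|r-r_0|\le\rho\}$ lies in $A_{s+2\tau/3}$. In this proof, $C$ and $c$ do not depend on $C_1$ or $C_2$.

Let $0<h\le\rho$. Integrating along rays and using \eqref{eq:good}, we have for $|r-r_0|\le h$
\begin{equation}\label{eq:close}
\int_{\Sp}|w(r\sigma)-w^0|^2d\sigma\le Bh^2,\qquad\int_{\Sp}|u(r\sigma)-u^0|^2d\sigma\le BNh^2 .
\end{equation}

\noindent\textbf{Step 1: The test function}

Apply Lemma \ref{lem:BB} to the tangential part of $u^0$. It gives a Lipschitz function $\xi$ on $\Sp$ with
\begin{equation}\label{eq:xi}
\nablas\xi=u^0-u^0_r\,\sigma+Z,\qquad |Z|^2\le CBN .
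\end{equation}
By \eqref{eq:speed}, $|\nablas\xi|\le CS^{1/2}$. Normalize $\xi$ to vanish at the center of $D$. Then
\[
D\subset\Sigma:=\{|\xi|<L\},\qquad\text{where } L=CS^{1/2}\rho .
\]
Define
\[
F=\min\{(\xi+L)_+,2L\},\qquad\chi(r)=\Big(1-\frac{|r-r_0|}h\Big)_+,\qquad d\nu=\chi(r)\mathbf 1_\Sigma(\sigma)\,r\,dr\,d\sigma .
\]
Note that $0\le F\le 2L$ and $\nablas F=\mathbf 1_\Sigma\nablas\xi$ almost everywhere. Testing \eqref{eq:mu} with $\chi(r)F(\sigma)$ yields
\begin{equation}\label{eq:test}
\int w^2u\cdot\nablas\xi\,d\nu=\int\mu\chi F\,dx+\int\big(\partial_rw^2-w^2u_r\big)\chi'F\,dx+2\int w\,\nabla w\cdot\nablas\xi\,d\nu .
\end{equation}
We use this identity to estimate
\[
X=\int\mathbf 1_{\{w^0>0\}}\,w^2\,d\nu .
\]
For the remaining part of the integral, \eqref{eq:close} gives
\begin{equation}\label{eq:rest}
\int\mathbf 1_{\{w^0=0\}}\,w^2\,d\nu\le CBh^3 .
\end{equation}

\noindent\textbf{Step 2: Upper bound for $X$}

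By \eqref{eq:good}, the integrals of $\mu$, $|u_r|$ and $|\nabla w|$ over the shell $\{|r-r_0|<h\}$ are each at most $CBh$. So the first two terms on the right of \eqref{eq:test} are at most $CLB$. By the Cauchy--Schwarz inequality and \eqref{eq:rest}, the third is at most
\[
CS^{1/2}(Bh)^{1/2}(X+Bh^3)^{1/2}\le\frac S{20}X+CBh+CBS^{1/2}h^2 .
\]
Thus the right side of \eqref{eq:test} is at most $\frac S{20}X+CBS^{1/2}\rho$.

For the left side, \eqref{eq:xi} and the bound $|\nablas\xi|\le|u^0|+|Z|$ give
\begin{align*}
u\cdot\nablas\xi&=|u^0|^2-|u_r^0|^2+u^0\cdot Z+(u-u^0)\cdot\nablas\xi\\
&\ge\Big(\tfrac12|u^0|^2-CBN\Big)-|u_r^0|^2-C|u-u^0|^2 .
\end{align*}
By \eqref{eq:speed} and \eqref{eq:large}, the bracket is at least $S/10$ on $\{w^0>0\}$. Elsewhere it is at least $-CBN$. Using $w\le1$ together with \eqref{eq:ur}, \eqref{eq:close} and \eqref{eq:rest}, we find
\[
\int w^2u\cdot\nablas\xi\,d\nu\ge\frac S{10}X-CB^2N^{1/2}h-CB^2Nh^3 .
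\]
Since $B^2N\le S$, the two bounds combine to give
\begin{equation}\label{eq:Xupper}
X\le C\big(B\rho S^{-1/2}+h^3\big).
\end{equation}

\noindent\textbf{Step 3: Lower bound for $X$}

Suppose the lemma fails for $D$. Then $D'=D\cap\{w^0>\frac14\}$ has measure at least $\frac12|D|\ge\rho^2$. Take $h=\gamma\rho B^{-1/2}$ with $0<\gamma\le\frac18$. By \eqref{eq:close},
\[
\int_{D'}w^2(r\sigma)\,d\sigma\ge\frac{\rho^2}{32}-Bh^2\ge\frac{\rho^2}{64}\qquad\text{for }|r-r_0|\le h ,
\]
so $X\ge c\rho^2h$. As $h^3\le\gamma^2\rho^2h$, we can fix $\gamma$ so small that the last term of \eqref{eq:Xupper} is absorbed. What remains is $\rho^2\le CB^{3/2}S^{-1/2}$. This contradicts the definition of $\rho$ when $C_1$ is large.
\end{proof}

From now on $C_1$ is fixed. Let $r_0$ be good, and let $g$ be a Lipschitz function on $\Sp$ which vanishes on $\{\Phi^0\le S/2\}$. It vanishes on at least half of each disc $D$ of radius $\rho$, so $\int_Dg^2\le C\rho^2\int_D|\nablas g|^2$. Averaging over the center of $D$ gives $\|g\|_{L^2}\le C\rho\|\nablas g\|_{L^2}$. By \eqref{eq:GN} it follows that
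\begin{equation}\label{eq:gain}
\|g\|_{L^6(\Sp)}^3\le C\rho\|\nablas g\|_{L^2(\Sp)}^3,\qquad\|g\|_{L^8(\Sp)}^4\le C\rho\|\nablas g\|_{L^2(\Sp)}^4 .
\end{equation}

\subsection{Moser iteration on good spheres}

\begin{proof}[Proof of Theorem \ref{thm:head}]
\

\noindent\textbf{Step 1: The recursion}

Let $z=(\Phi/S-\frac12)_+$. As in \eqref{eq:mu}, for every $q\ge1$,
\begin{equation}\label{eq:zq}
\dv\big(\nabla z^{2q}-z^{2q}u\big)\ge2q(2q-1)z^{2q-2}|\nabla z|^2\ge2|\nabla z^q|^2 .
\end{equation}
Choose nested shells
\[
A_{s+\tau/3}=\Omega_0\supset\Omega_1\supset\dots\supset A_s
\]
such that the good radii in each of the two components of $\Omega_j\setminus\Omega_{j+1}$ have measure at least $c\tau2^{-j}$. Put
\[
g_j=z^{2^j},\qquad \mathcal E_j=\int_{\Omega_j}|\nabla g_j|^2dx .
\]
By \eqref{eq:mumass}, $\mathcal E_0\le CB$.

In the two components of $\Omega_j\setminus\Omega_{j+1}$ we can select good radii $r_\pm$ such that $g_j$ is differentiable almost everywhere on the corresponding spheres and
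\begin{equation}\label{eq:select}
\int_{\Sp}|\nabla g_j|^2(r_\pm\sigma)\,d\sigma\le C2^j\tau^{-1}\mathcal E_j .
\end{equation}
Integrate \eqref{eq:zq} with $q=2^{j+1}$ over $\{r_-<|x|<r_+\}$. Since $z^{2q}=g_j^4$, we get
\[
\mathcal E_{j+1}\le C\sum_\pm\Big(\|g_j\|_{L^8}^4\|u_r\|_{L^2}+\|g_j\|_{L^6}^3\|\nabla g_j\|_{L^2}\Big),
\]
with the norms taken on the spheres of radii $r_\pm$. By \eqref{eq:gain}, \eqref{eq:ur} and \eqref{eq:select}, and because $\tau^{-2}\le B$,
\[
\mathcal E_{j+1}\le C\rho BN^{1/4}\,4^j\tau^{-2}\mathcal E_j^2\le4^j\Lambda\,\mathcal E_j^2,\qquad\Lambda:=CB^3(N/S)^{1/4}.
\]

\noindent\textbf{Step 2: The pointwise bound}

The numbers $y_j=4^{j+1}\Lambda\mathcal E_j$ satisfy $y_{j+1}\le y_j^2$. By \eqref{eq:large},
\[
y_0\le CB^4(N/S)^{1/4}\le CC_2^{-1/4},
\]
and we fix $C_2$ so large that $y_0\le\frac1{16}$. Then $y_j\le16^{-2^j}$.

The $L^2$ norm of $g_j$ on the sphere of radius $r_+$ is controlled by \eqref{eq:gain} and \eqref{eq:select}. Integrating along rays from that sphere, we obtain
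\[
\int_{A_s}z^{2^{j+1}}dx\le C2^j\tau^{-1}\mathcal E_j\le C\tau^{-1}\Lambda^{-1}16^{-2^j}.
\]
Take the $2^{j+1}$-th root and let $j\to\infty$. This gives $z\le\frac14$ on $A_s$, that is, $S(s)\le\frac34S$.

\noindent\textbf{Step 3: Iteration in $s$}

Whether or not \eqref{eq:large} holds, we have shown that
\[
S(s)\le\tfrac34S(s')+C(1+\kappa)^{16}(s'-s)^{-48}N\qquad\text{for }1\le s<s'\le2 .
\]
Apply this along $s_i=2-\theta^i$, $i\ge0$, where $\theta\in(0,1)$ satisfies $\theta^{48}>\frac34$. Since $S(2)<\infty$, summing the resulting geometric series gives $S(1)\le C(1+\kappa)^{16}N$.
\end{proof}

\section{Energy estimate when the entrainment is small}

\subsection{Estimate of the energy flux}

The error terms in \eqref{eq:weighted} will be bounded by
\[
\mathcal R(t)=|J(t)|+\|f(t)\|_{L^2(\Sp)}\|U(t)\|_{H^1(\Sp)} .
\]

\begin{lemma}\label{lem:flux}
There is an absolute constant $\kappa_0\in(0,1)$ such that, in the setting of Theorem \ref{thm:head}, $\kappa\le\kappa_0$ implies
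\[
\int_{-1}^1\mathcal R\,dt\le C\kappa^{1/4}N .
\]
\end{lemma}

\begin{proof}
On $(-1,1)\times\Sp$ we have $\|f\|_{L^2}\le\|f\|_{L^1}^{2/5}\|f\|_{L^6}^{3/5}\le C\kappa^{2/5}N^{3/10}$. This controls the second term of $\mathcal R$.

For the first term, note that $J=r\int_{|x|=r}\Phi u_r\,dS$. Let
\[
\mathcal B=\Big\{r\in(e^{-1},e):\int_{\Sp}|u_r|(r\sigma)\,d\sigma>\kappa^{1/2}\Big\},\qquad\text{so that }|\mathcal B|\le C\kappa^{1/2}.
\]
Theorem \ref{thm:head} gives $p\le\Phi\le CN$ on $A_1$. Hence Lemma \ref{lem:pressure} implies
\begin{equation}\label{eq:offbad}
\int_{(e^{-1},e)\setminus\mathcal B}|J|\,dr\le C\kappa^{1/2}N .
\end{equation}

On $\mathcal B$ we use the total flux $\mathcal F(r)=\int_{|x|=r}(\Phi u_r-u\cdot\partial_ru)\,dS$. By \eqref{eq:localenergy}, $\mathcal F'(r)=-\int_{|x|=r}|\nabla u|^2dS$, so the oscillation of $\mathcal F$ is at most $N$. If $\kappa_0$ is small, the set $(e^{-1},e)\setminus\mathcal B$ has measure at least $1$. By \eqref{eq:offbad}, it contains a radius at which $|\mathcal F|\le CN$. Therefore $|\mathcal F|\le CN$ on all of $(e^{-1},e)$. The trace inequality also gives $\int_{|x|=r}|u|^2dS\le CN$ on this interval. Consequently
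\[
\int_{\mathcal B}|J|\,dr\le C|\mathcal B|N+C\int_{|x|\in\mathcal B}|u||\nabla u|\,dx\le C|\mathcal B|^{1/2}N\le C\kappa^{1/4}N .\qedhere
\]
\end{proof}

\subsection{Weighted energy estimate}

\begin{proposition}\label{prop:energy}
Let $I$ be $\Rr$ or a closed half-line, and let $(u,p)$ be a smooth solution for $\operatorname{dist}(t,I)\le5$. Let $0<\delta\le1$. Suppose that for some $C_u<\infty$ and all $t\in I$,
\begin{gather}
\int_t^{t+1}e\le C_u\big(e^{-2(1-\delta)t}+e^{2(2-\delta)t}\big),\qquad N(t)\le C_u\,e^{8|t|},\label{eq:H1}\\
\int_{t-1}^{t+1}\mathcal R\le\eta N(t).\label{eq:H2}
\end{gather}
There is an absolute constant $c_0>0$ such that $\eta\le c_0\delta$ implies
\[
\int_{t_0-1}^{t_0+1}E\,dt\le\frac{C\eta}\delta+o(1)\qquad\text{as }|t_0|\to\infty,\ t_0\in I .
\]
If $I=\Rr$, this holds for every $t_0$ without the term $o(1)$.
\end{proposition}

\begin{proof}
Assume first that $I=\Rr$. For $T>1$ define
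\[
\vartheta(t)=\min\big\{e^{(1-\delta/2)(t-t_0)},\,e^{-(2-\delta/2)(t-t_0)}\big\},\qquad\vartheta_T(t)=\vartheta(t)\,e^{-5(|t-t_0|-T)_+}.
\]
By \eqref{eq:H1} and \eqref{eq:H2}, the functions $\vartheta^2e$, $\vartheta_T^2E$ and $\vartheta_T^2\mathcal R$ are integrable. So \eqref{eq:weighted} holds with the weight $\vartheta_T$, by approximation.

Let $\ell=\vartheta_T'/\vartheta_T$. Then $|\ell|\le7$, and for $|t-t_0|<T$ we have
\[
\ell^2+\ell-2=(\ell+2)(\ell-1)=-\tfrac\delta2\big(3-\tfrac\delta2\big)\le-\delta .
\]
Apply Lemma \ref{lem:sphere} to the fraction $1-\delta/4$ of $\int_{\Sp}|\nablas U|^2$. This gives, for almost every $t$,
\[
\int_{\Sp}\Big(|U_t+\ell U|^2+|\nablas U|^2-(\ell^2+\ell)|U|^2\Big)\ge c\delta E-C\mathcal R-C\,\mathbf 1_{\{|t-t_0|>T\}}\,e .
\]
Inserting this in \eqref{eq:weighted}, we get
\[
c\delta\int\vartheta_T^2E\le C\int\vartheta_T^2\mathcal R+C\int_{|t-t_0|>T}\vartheta^2e .
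\]
The weight $\vartheta_T$ varies by a bounded factor on intervals of length $8$, and $\int\vartheta_T^2\le C$. Summing \eqref{eq:H2} over the integers and using \eqref{eq:NE} therefore gives
\[
\int\vartheta_T^2\mathcal R\le C\eta\Big(1+\int\vartheta_T^2E\Big).
\]
For $\eta\le c_0\delta$ the last integral is absorbed. Letting $T\to\infty$ yields $\int\vartheta^2E\le C\eta/\delta$, which proves the claim.

Now let $I$ have an endpoint $t_*$. Multiply $\vartheta_T$ by a fixed Lipschitz cutoff which vanishes outside $I$ and equals $1$ on $I\cap\{|t-t_*|\ge1\}$. Every additional term in the argument above is an integral over a fixed compact neighborhood of $t_*$. These terms are bounded by $\vartheta(t_*)^2$ times a constant which depends on the solution but not on $t_0$ or $T$. Finally, $\vartheta(t_*)\to0$ as $|t_0|\to\infty$.
\end{proof}

\subsection{Proofs of the rigidity and asymptotic results}

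We use the following known results for small solutions of \eqref{eq:sns}.
\begin{itemize}
\item[(a)] There is $M_*>0$ such that a solution in $\Rr^3\setminus\{0\}$ with $|u|\le M_*/|x|$ is a Landau solution \cite[Corollary 1.5]{MT}.
\item[(b)] For $0<\beta<1$ there is $M_\beta>0$ such that a solution with $|u|\le M_\beta/|x|$ in a punctured ball equals $U^b+O(|x|^{-\beta})$ near $0$, for some $b$ \cite[Theorem 1.1]{MT}.
\item[(c)] For $1<\beta<2$ there is $M_\beta>0$ such that a solution with $|u|\le M_\beta/|x|$ outside a ball equals $U^b+O(|x|^{-\beta})$ at infinity, for some $b$ \cite[Theorem 1]{KS}.
\end{itemize}

Let $Q=\int_{|x|=r}u_r\,dS$, which does not depend on $r$. Adding a constant $p_0$ to the pressure changes $J(t)$ by $e^tp_0Q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|Q|\le RK(R)$ for all $R$, we have $Q=0$. So $J$ does not depend on the normalization of $p$. Lemma \ref{lem:flux} and \eqref{eq:NE} then give \eqref{eq:H2} on $I=\Rr$, with $\eta=C\varepsilon_0^{1/4}\delta$. Condition \eqref{eq:H1} follows from \eqref{eq:growth} and \eqref{eq:stokes1}.

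For small $\varepsilon_0$, Proposition \ref{prop:energy} shows that every rescaling of $u$ has squared $H^1(A_1)$ norm at most $C\varepsilon_0^{1/4}$. By \eqref{eq:stokes2},
\[
|u(x)|\le\frac{C\varepsilon_0^{1/8}}{|x|}\qquad\text{in }\Rr^3\setminus\{0\}.
\]
Choose $\varepsilon_0$ so that $C\varepsilon_0^{1/8}\le M_*$, and apply (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Again $Q=0$. The same argument on a half-line $(-\infty,t_*]$ gives
\[
\limsup_{x\to0}|x||u(x)|\le C\varepsilon^{1/8}\delta^{-1/2},
\]
so (b) applies when $\varepsilon$ is small. If $K(R)\to0$, the expansion and \eqref{eq:landauK} force $b=0$. If $b=0$, then $u\in L^3$ near the origin, and the singularity is removable by \cite{KK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Near infinity we have $\nabla u\in L^2$ and $u\in L^6$. By scaling, $N(t)=o(e^t)$ as $t\to\infty$. Thus \eqref{eq:H1} holds with $\delta=1$.

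Here $Q$ need not vanish. Let $\bar p(t)$ be the mean of $p$ over $e^tA_4$. For $|t-t'|\le1$, we compare means on the overlap of the two shells and use the $L^2$ bound of Lemma \ref{lem:pressure}:
\[
|\bar p(t')-\bar p(t)|\le Ce^{-2t}\big(N(t)+N(t')\big)=o(e^{-t}).
\]
Hence $\bar p$ has a limit at infinity. After subtracting this limit from $p$, we have $\bar p(t)=o(e^{-t})$.

Replacing $p$ by $p-\bar p(t)$ therefore changes $J$ by $o(1)$ on $(t-1,t+1)$. Since $N\ge1$, Lemma \ref{lem:flux} gives \eqref{eq:H2} with $\eta=C\varepsilon^{1/4}$ on some half-line $[t_*,\infty)$. Proposition \ref{prop:energy} and \eqref{eq:stokes2} yield
\[
\limsup_{|x|\to\infty}|x||u(x)|\le C\varepsilon^{1/8},
\]
and (c) applies when $\varepsilon$ is small.
\end{proof}

\appendix

\section{Appendix A: Inequalities on $\Sp$}

We use the two-dimensional Nash and Gagliardo--Nirenberg inequalities
\begin{align}
\|g\|_{L^2(\Sp)}^2&\le C\|g\|_{L^1(\Sp)}\|g\|_{H^1(\Sp)},\label{eq:nash}\\
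\|g\|_{L^k(\Sp)}^k&\le C\|g\|_{L^2(\Sp)}^2\|g\|_{H^1(\Sp)}^{k-2}\qquad(k=6,8).\label{eq:GN}
\end{align}
The embedding $W^{2,1}(\Sp)\subset L^\infty(\Sp)$ follows in charts from $\|g\|_{L^\infty}\le\|\partial_1\partial_2g\|_{L^1}$, which holds for $g\in C_c^\infty(\Rr^2)$.

\begin{lemma}\label{lem:sphere}
Let $U=V+f\sigma:\Sp\to\Rr^3$ be smooth, with $V$ tangent. Then
\[
\int_{\Sp}|\nablas U|^2\ge2\int_{\Sp}|U|^2-C\|f\|_{L^2(\Sp)}\|U\|_{H^1(\Sp)} .
\]
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be a local orthonormal frame, with covariant derivatives $\nabla_i$. The Gauss formula gives
\[
\partial_iU=\nabla_iV+fe_i+(\partial_if-V_i)\sigma .
\]
Square this, sum over $i$ and integrate. Bochner's formula $\int(|\nabla V|^2+|V|^2)=\int\big((\dv_\sigma V)^2+(\curl_\sigma V)^2\big)$ then yields
\[
\int_{\Sp}|\nablas U|^2=\int_{\Sp}\Big((\dv_\sigma V)^2+(\curl_\sigma V)^2+|\nablas f|^2+2f^2+4f\dv_\sigma V\Big).
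\]
The least eigenvalue of the Hodge Laplacian on one-forms of $\Sp$ is $2$. So the first two terms contribute at least $2\int|V|^2$. The last term is estimated by the Cauchy--Schwarz inequality.
\end{proof}

\section{Appendix B: A lemma of Bourgain and Brezis}

The following is the two-dimensional $L^\infty$ result of \cite{BB}, stated on the sphere. We include its short proof by duality.

\begin{lemma}\label{lem:BB}
For every smooth tangent field $v$ on $\Sp$ there is a Lipschitz function $\xi$ such that
\[
\|\nablas\xi-v\|_{L^\infty(\Sp)}\le C\|\curl_\sigma v\|_{L^2(\Sp)} .
\]
\end{lemma}

\begin{proof}
Let $g$ be smooth, with mean $\bar g$. By the Poincar\'e--Sobolev inequality,
\[
\Big|\int_{\Sp}v\cdot\nablas^\perp g\Big|=\Big|\int_{\Sp}(g-\bar g)\curl_\sigma v\Big|\le C\|\curl_\sigma v\|_{L^2}\|\nablas^\perp g\|_{L^1}.
\]
The Hahn--Banach theorem gives a tangent field $Z$ with $\|Z\|_{L^\infty}\le C\|\curl_\sigma v\|_{L^2}$ and $\int(v+Z)\cdot\nablas^\perp g=0$ for all smooth $g$. Thus $v+Z$ is bounded and curl free. Since $\Sp$ is simply connected, it is the gradient of a Lipschitz function.
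\end{proof}

\end{document}
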